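# Exact shape of the lowest Landau level in a disordered superlattice: center, edges and tails of the miniband

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahbazyan and Raikh expressed the lowest-Landau-level density of states of a superlattice with white-noise disorder through an eigenvalue of a complex integral operator. They assumed that this eigenvalue dominates and evaluated it approximately. We map the operator onto a random walk in a half-plane and prove that one simple eigenvalue dominates at every energy and every ratio of the level width $\Gamma$ to the tunnel integral $t$. The density of states is analytic and strictly positive. We then find its exact form at weak disorder and in the tails. At the miniband center it tends, as $\Gamma\to0$, to $1.0134$ times the clean value. At the edges it scales as $\Gamma^{-2/3}t^{-1/3}$. Far in the tails, tunneling multiplies the number of states by $\exp(4t^2/\Gamma^2)$. The earlier approximation reproduces none of these three laws.

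PACS numbers: 73.21.Cd, 73.43.-f, 71.23.An

The broadening of a Landau level (LL) is hard to calculate because the clean level is degenerate, so that disorder sets the only energy scale. The self-consistent Born approximation [1] is justified for high levels [2], and the instanton method [3] for the far tails. For the lowest LL with white-noise disorder, Wegner [4] found the entire density of states (DOS) by a mapping onto a zero-dimensional $\varphi^4$ model. Brézin, Gross and Itzykson [5] traced this to a supersymmetry that lowers the dimension by two, and Klein and Perez [6] gave a nonperturbative proof. The reduction has been extended to coupled layers [7], to spin-flip and resonant scattering [8,9], and recently to a class of correlation functions [10].

For a superlattice the reduced model is one-dimensional and still has to be solved. Take $n$ layers with nearest-neighbor tunneling $t>0$ and independent Gaussian potentials, $\langle V_i(\mathbf r)V_j(\mathbf r')\rangle=2\pi l^2\Gamma^2\delta_{ij}\delta(\mathbf r-\mathbf r')$, where $l$ is the magnetic length. Let $\rho_n$ be the DOS of the lowest LL, normalized to unity. Define

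$$
Z_n(z)=\Big\langle\frac1{\det(z-H_n)}\Big\rangle=\int\prod_j\frac{d^2\varphi_j}{i\pi}\exp\Big[\sum_{j=1}^n\Big(iz|\varphi_j|^2-\frac{\Gamma^2}4|\varphi_j|^4\Big)-it\sum_{j=1}^{n-1}(\varphi_j^*\varphi_{j+1}+{\rm c.c.})\Big].\tag{1}
$$

Here $H_n$ is a chain with hopping $t$ and independent Gaussian site energies $\xi_j$ of variance $\Gamma^2/2$. Shahbazyan and Raikh [7] showed that, order by order in the diagram expansion,

$$
\int\frac{d\rho_n(y)}{z-y}=-\frac1n\frac{\partial\ln Z_n}{\partial z}.\tag{2}
$$

Assuming that one eigenvalue $\lambda(z)$ of the transfer operator of (1) dominates, they obtained for $n\to\infty$

$$
\rho(\varepsilon)=\frac1\pi\,{\rm Im}\,\frac{\lambda'(\varepsilon)}{\lambda(\varepsilon)}.\tag{3}
$$

They computed the line shape from the approximation

$$
\tilde\lambda(z)=\langle\lambda_0(z-\xi)\rangle,\qquad \lambda_0(z)=\frac{z-\sqrt{z^2-4t^2}}{2t^2}.\tag{4}
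$$

To our knowledge, neither step has been justified since. The kernel is complex, so the Perron–Frobenius theorem does not apply. Moreover, at $\Gamma=0$ all eigenvalues have the same modulus throughout the miniband. Taking Eq. (2) from Ref. [7], we prove the following.

**(i)** For all $\Gamma,t>0$ and ${\rm Im}\,z\ge0$, the transfer operator has an algebraically simple eigenvalue $\lambda(z)$ that strictly exceeds all others in modulus. Equation (3) holds, and $\rho$ is analytic and strictly positive on the whole real axis.

**(ii)** As $\Gamma\to0$, $\rho(\varepsilon)\to1/(\pi\sqrt{4t^2-\varepsilon^2})$ for $0<|\varepsilon|<2t$. The center is exceptional:

$$
\rho\Big(\frac{\eta\Gamma^2}{4t}\Big)\to\frac{A(\eta)}{2\pi t},\qquad A(0)\approx1.0134,\tag{5}
$$

where $A$ is given by Eqs. (25) and (26) below.

**(iii)** At the edge, with $h=(\Gamma/2t)^{2/3}\to0$,

$$
th\,\rho(2t+th^2a)\to-\frac1\pi\,{\rm Im}\Big[e^{-i\pi/3}\,\mathcal E'\big(e^{-2\pi i/3}a\big)\Big].\tag{6}
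$$

Here $\mathcal E(\alpha)$ is the ground-state energy of the planar oscillator $-\frac14\nabla^2+\alpha|\varphi|^2+|\varphi|^4$, continued from $\alpha>0$ to $-2\pi/3\le\arg\alpha\le\pi/3$.

**(iv)** For any fixed $\Gamma$ and $t$, as $\varepsilon\to\infty$,

$$
N(\varepsilon)\equiv\int_\varepsilon^\infty\rho\,d\varepsilon'=\frac{\varepsilon}{\sqrt\pi\,\Gamma}\exp\Big(\frac{4t^2-\varepsilon^2}{\Gamma^2}\Big)[1+o(1)].\tag{7}
$$

The DOS is even, so the same laws hold at negative energies. From now on $t=1$, $\delta=\Gamma^2/4$, $s=2\delta$ and ${\rm Im}\,z\ge0$. The open upper half-plane is denoted by $\mathbb C_+$.

We begin by promoting (2) from an identity between series in $1/z$ to one between functions. The Markov–Krein identity [11] states that, for a probability measure $\rho_n$ with finite moments, there is a real random variable $Y$ with finite moments such that

$$
\langle(z-Y)^{-n}\rangle=\exp\Big[-n\int\ln(z-y)\,d\rho_n(y)\Big],\qquad z\in\mathbb C_+.\tag{8}
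$$

On the other hand, radial integration in the Gaussian integral for $1/\det$ gives $Z_n=\langle(z-Y')^{-n}\rangle$, where $Y'=\varphi^\dagger H_n\varphi$ and $\varphi$ is uniform on the unit sphere. By (2), $Y$ and $Y'$ have equal moments. Since $Y'$ has Gaussian tails, they have the same distribution, and $Z_n$ equals (8). In particular, $|Z_n|$ grows as $z$ descends to the real axis. The entire function $Z_n$ thus has no real zeros, and $\rho_n(\varepsilon)={\rm Im}(Z_n'/Z_n)/\pi n$.

The transfer operator acts in $L^2(\mathbb C)$ as

$$
(TU)(\varphi)=q(|\varphi|^2)\int\frac{d^2\varphi'}{i\pi}\,e^{-i(\varphi^*\varphi'+{\rm c.c.})}\,U(\varphi'),\qquad q(x)=e^{izx-\delta x^2}.\tag{9}
$$

This is the operator of Ref. [7] divided by $i\pi$, with its two factors interchanged. The interchange does not affect nonzero eigenvalues. The integral is a unitary Fourier transform, $T$ is entire in $z$, and $T^2$ is Hilbert–Schmidt. Hence the nonzero spectrum consists of isolated eigenvalues of finite multiplicity.

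Angular momentum is conserved, so we take $U=\varphi^mu(|\varphi|^2)$ or $\varphi^{*m}u(|\varphi|^2)$ with $m\ge0$. We call $g(w)=-i\int_0^\infty e^{iwx}x^mu(x)\,dx$ the *transform* of $u$. A Gaussian integration shows that $T$ acts on transforms as $T_m=S_sM_m$, where

$$
(M_mg)(w)=\frac1{(w+z)^{m+1}}\,g\Big(\frac{-1}{w+z}\Big),\qquad (S_\sigma g)(w)=\int\frac{d\xi\,e^{-\xi^2/2\sigma}}{\sqrt{2\pi\sigma}}\,g(w-\xi).\tag{10}
$$

Such fractional-linear actions are familiar from products of random matrices [12]. For $m=0$ we drop the index. In this sector an eigenvector has the form $u=q\Omega$, where

$$
\lambda\Omega(x)=-i\int_0^\infty J_0(2\sqrt{xy})\,q(y)\Omega(y)\,dy,\tag{11}
$$

and $\Omega$ is the corresponding left eigenvector. Also, $Z_n$ is the transform of $T^{n-1}q$ at $w=0$.

We need the behavior of $S_\sigma g$ at infinity. Let $g$ be holomorphic in $\mathbb C_+$ and at $\infty$, with $g=a_1w^{-j}+a_2w^{-j-1}+\dots$. Moving the contour in (10) to ${\rm Im}\,\xi=-1$ and expanding in $\xi$ gives

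$$
S_\sigma g=a_1w^{-j}+a_2w^{-j-1}+O(w^{-j-2}),\qquad {\rm Im}\,w\ge0.\tag{12}
$$

This can be differentiated, since it also applies to $g'$. If $g$ is holomorphic on the real axis as well, no shift is needed and (12) is uniform for bounded $\sigma\ge0$.

In place of positivity we use an invariant set of functions, in the spirit of complex Perron–Frobenius theory [13]. Let $\mathcal C$ consist of the zero-free holomorphic functions $f$ in $\mathbb C_+$ for which

$$
L(w)\equiv\frac{f'(w)}{f(w)}=-\int\frac{d\nu(y)}{w-y},\qquad \nu\ge0,\quad\nu(\mathbb R)\le1.\tag{13}
$$

For any $w_0\in\mathbb C_+$, put $\zeta=(w-w_0)/(w-w_0^*)$ and $F(\zeta)=(w-w_0^*)f(w)$. Then (13) is equivalent to

$$
F(\zeta)=F(0)\exp\Big[-\int\ln(1-\zeta e^{-i\theta})\,d\hat\nu(\theta)\Big].\tag{14}
$$

The probability measure $\hat\nu$ is the image of $\nu$ on the unit circle, with the missing mass placed at $\zeta=1$. By the Herglotz representation, (14) means that ${\rm Re}(1+2\zeta F'/F)>0$.

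It follows that the normalized members of $\mathcal C$ form a compact set under locally uniform convergence. Also, $|f|$ does not increase with ${\rm Im}\,w$, and

$$
|L|\le\frac1{{\rm Im}\,w},\qquad|L'|\le\frac1{({\rm Im}\,w)^2},\qquad\frac1{|w+i|}\le\Big|\frac{f(w)}{f(i)}\Big|\le\frac{|w+i|}{{\rm Im}\,w}.\tag{15}
$$

The operator $M$ preserves $\mathcal C$. Indeed, translation by $z$ shifts $\nu$ and convolves it with a Lorentzian, while $f\to w^{-1}f(-1/w)$ is the map $F(\zeta)\to-iF(-\zeta)$ for $w_0=i$. The disorder average is covered by the next statement.

**(A)** *$S_\sigma$ maps $\mathcal C$ continuously into itself, and*

$$
\Big|\ln\frac{(S_\sigma f)(w)}{f(w)}\Big|\le\frac{\sigma}{({\rm Im}\,w)^2}.\tag{16}
$$

*If $\sigma>0$ and $f$ is not constant, then $S_\sigma f$ has no real zeros and its measure $\nu$ has a strictly positive density.*

The functions $\zeta F$ are starlike of order $1/2$, and the invariance is an instance of the convolution theorems of Ruscheweyh and Sheil-Small [14] and Mergny [15]. We give a direct proof, which also yields the strict positivity.

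For $\sigma>0$ the function $f_\sigma=S_\sigma f$ is entire and obeys $\partial_\sigma f_\sigma=f_\sigma''/2$. Suppose first that $f_\sigma\in\mathcal C$ for all $\sigma\le\sigma_0$. Then $\partial_\sigma\ln f_\sigma=(L_\sigma'+L_\sigma^2)/2$, and (15) gives (16). Real zeros are excluded by the monotonicity of $|f_\sigma|$. On the real axis the density $\nu_\sigma={\rm Im}\,L_\sigma/\pi\ge0$ satisfies

$$
\partial_\sigma\nu_\sigma=\tfrac12\nu_\sigma''+(\nu_\sigma\,{\rm Re}\,L_\sigma)'.
$$

By the strong maximum principle, a zero of $\nu_{\sigma_0}$ would force $\nu_\sigma\equiv0$ at all earlier $\sigma$, and $f$ would be constant.

To remove the supposition, replace $F(\zeta)$ by $F(\kappa\zeta)$ with $\kappa<1$. Now $\hat\nu$ has a positive analytic density. Hence $f$ is holomorphic on the real axis and at infinity, and $f=a_1/w+a_2/w^2+\dots$ with $a_1\ne0$ and ${\rm Im}(a_2/a_1)<0$. By (12),

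$$
L_\sigma=-w^{-1}-(a_2/a_1)w^{-2}+O(w^{-3})
$$

uniformly for bounded $\sigma$. Consider the set of $\sigma$ for which $f_\sigma$ has no zeros in ${\rm Im}\,w\ge0$ and ${\rm Im}\,L_\sigma>0$ on the real axis. It contains $0$. It is open, because the expansion controls large $w$. For $\sigma$ in this set, ${\rm Im}\,L_\sigma>0$ in $\mathbb C_+$ and $wL_\sigma\to-1$, so $f_\sigma\in\mathcal C$.

If $\sigma_0$ were the first point outside the set, then $f_{\sigma_0}$ would belong to $\mathcal C$ as a nonzero limit of its members. The first part of the proof would then put $\sigma_0$ in the set, a contradiction. Finally, let $\kappa\to1$. The last bound in (15) justifies this limit and gives the continuity of $S_\sigma$, and (16) keeps the limit nonzero. This proves (A).

Thus $T$ induces a continuous map of the compact convex set of measures $\hat\nu$ into itself. By the Schauder–Tychonoff theorem, there is an $f\in\mathcal C$ with $Tf=\lambda f$ and $\lambda\ne0$. From here on $f$ denotes this function, and $L=f'/f$.

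Since $f$ is entire, $Mf$ vanishes at infinity and is not constant. By (A), $f\ne0$ and ${\rm Im}\,L>0$ throughout ${\rm Im}\,w\ge0$. By (12), $\lambda f=f(0)/w+O(w^{-2})$. Hence $f$ is the transform of an eigenvector $u=q\Omega\in L^2$.

The key step is that division by $f$ turns $T$ into an average with *positive* weights. Put $f_\sigma=S_\sigma Mf\in\mathcal C$ and $L_\sigma=f_\sigma'/f_\sigma$, so that $f_s=\lambda f$. Starting from $w\in\mathbb C_+$, solve

$$
dw_\tau=dB_\tau+L_{s-\tau}(w_\tau)\,d\tau,\qquad0\le\tau\le s,\tag{17}
$$

where $B_\tau$ is a real Brownian motion, and set $\chi(w)=-1/(w_s+z)$. This is a Doob transform in the form of a complex Langevin equation [16]. By (13) the drift points strictly upward. The path therefore stays in $\mathbb C_+$, in a region where the drift is bounded and Lipschitz by (15).

Let $R$ be bounded and holomorphic in $\mathbb C_+$. The ratio $R_\sigma=S_\sigma M_m(fR)/f_\sigma$ obeys $\partial_\sigma R_\sigma=\frac12R_\sigma''+L_\sigma R_\sigma'$. By (15) it grows at most linearly in the region visited by the path. Itô's formula then shows that $R_{s-\tau}(w_\tau)$ is a martingale, so

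$$
\frac{T_m(fR)}{\lambda f}(w)=\big\langle(w_s+z)^{-m}R(\chi(w))\big\rangle_B.\tag{18}
$$

For $m=0$ we denote this average by $PR$.

Now let $T_mg=\mu g$ with $\mu\ne0$. The Gaussian factor in $q$ makes $g$ entire. By (12), $R=g/f$ is holomorphic and bounded in ${\rm Im}\,w\ge0$, with $R=O(w^{-m})$. For $m=0$ we also have $R'=O(w^{-2})$.

For $m\ge1$, the function $({\rm Im}\,w)^{m/2}|R(w)|$ therefore attains its maximum inside $\mathbb C_+$. On every path,

$$
|w_s+z|^{-2}=\frac{{\rm Im}\,\chi}{{\rm Im}(w_s+z)}<\frac{{\rm Im}\,\chi}{{\rm Im}\,w}.
$$

Equation (18), evaluated at the maximum, gives $|\mu|<|\lambda|$.

For $m=0$ and nonconstant $R$, use instead the interior maximum of ${\rm Im}\,w\,|R'(w)|$. Equations (13) and (17) give

$$
\frac d{d\tau}\ln\frac{|\partial w_\tau/\partial w|}{{\rm Im}\,w_\tau}=-2({\rm Im}\,w_\tau)^2\int\frac{d\nu_{s-\tau}(y)}{|w_\tau-y|^4}<0.
$$

The map $w\to-1/(w+z)$ does not increase $|dw|/{\rm Im}\,w$. Hence ${\rm Im}\,w\,|\chi'|<{\rm Im}\,\chi$ on every path, and the derivative of (18) again gives $|\mu|<|\lambda|$.

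Finally, a Jordan block at $\lambda$ would give a bounded $R$ with $PR=R+1$. Then $P^nR=R+n$, which is impossible for an average. Thus $\lambda$ is simple and strictly dominant. By analytic perturbation theory it remains so, and is analytic, in a neighborhood of ${\rm Im}\,z\ge0$.

Projecting on the dominant eigenvector and using $\int u=if(0)$, we get $Z_n/\lambda^{n-1}\to if(0)^2/\int\Omega u\ne0$. The convergence is exponential and locally uniform in that neighborhood. Hence $\rho_n\to\rho$, with $\rho$ given by (3) and analytic.

The same projection gives $P^n(g/f)\to\int\Omega u_g/\int\Omega u$ when $g$ is the transform of $u_g$. We apply this twice. For $g=f'$ we have $u_g=ixu$, and $\partial_zT=ixT$, so

$$
\frac{\lambda'}\lambda=i\,\frac{\int x\,\Omega u\,dx}{\int\Omega u\,dx}=\lim_{n\to\infty}P^nL.\tag{19}
$$

For $g=f(w+i\beta)$ with $\beta>0$ we have $|g/f|\le1$, so

$$
\Big|\int e^{-\beta x}\,\Omega u\,dx\Big|\le\Big|\int\Omega u\,dx\Big|.\tag{20}
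$$

The function ${\rm Im}(L+PL)$ is continuous and positive in ${\rm Im}\,w\ge0$. By (12) it tends to ${\rm Im}\,L(0)>0$ at infinity. It therefore exceeds some $c>0$, and (19) gives $2\pi\rho\ge c$. This completes the proof of (i).

We pass to weak disorder. Applying (16) to $Mf$ gives, for every $w\in\mathbb C_+$,

$$
\lambda=\frac{e^{\vartheta}}{w+z}\,\frac{f(-1/(w+z))}{f(w)},\qquad|\vartheta|\le\frac{2\delta}{({\rm Im}\,w)^2}.\tag{21}
$$

At the fixed point $w=-\lambda_0(z)$ the unknown function cancels, leaving

$$
\big|\ln(\lambda/\lambda_0)\big|\le2\delta/({\rm Im}\,\lambda_0)^2.\tag{22}
$$

The DOS involves the derivative of $\lambda$ on the real axis, which (22) does not control. For this we need one more statement.

**(B)** *Let $\delta\to0$ and $z=\varepsilon+\delta\eta$, with $\varepsilon$ real, $\eta$ bounded, ${\rm Im}\,\eta\ge0$ and $\ln|\lambda|=O(\delta)$. Suppose that $f$ converges to some $f_*\in\mathcal C$ whose measure $\hat\nu$ has no atoms. Then $f_*$ is the transform of some $u_*\in L^2$ and, with $\psi=e^{-i\varepsilon x/2}u_*$,*

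$$
\frac{\lambda'}\lambda\to i\,\frac{\int x\psi^2dx}{\int\psi^2dx},\qquad\int\psi^2dx\ne0.\tag{23}
$$

To prove this, note that all sufficiently short arcs eventually carry $\hat\nu$-mass at most $1/4$. Jensen's inequality, applied to (14) on each such arc, then bounds $\oint|F|^3d\theta$ uniformly, since the worst singularity is $|\theta|^{-3/4}$. The $j$th Fourier coefficient of $\ln F$ converges and is bounded by $1/j$, so $\ln F$ converges in $L^2$ on the circle. Together these facts give convergence of $F$ in $L^2$. Equivalently, $u\to u_*$ in $L^2$.

Next put $v=e^{i\varepsilon x}\Omega$, so that

$$
u=e^{-\delta(x^2-i\eta x)}v,\qquad v=\lambda^{-1}M_\varepsilon u.\tag{24}
$$

Here $M_\varepsilon$ is $M$ at $z=\varepsilon$, which is unitary. The transform of $v$ lies in $\mathcal C$, and by (15) and (16) it also tends to $f_*$. Thus $v\to u_*$ in $L^2$. Moreover,

$$
\|u\|^2+2\delta\|xu\|^2\le\|v\|^2=|\lambda|^{-2}\|u\|^2.
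$$

Hence $xu$ is bounded in $L^2$ and converges weakly. Since $\Omega u=e^{-i\varepsilon x}uv$, both integrals in (19) converge to those in (23). If $\int\psi^2$ vanished, (20) would make the Laplace transform of $\psi^2$ vanish identically, contradicting $f_*\ne0$. This proves (B).

Inside the miniband, write $\varepsilon=2\cos k$ with $0<k<\pi$, and $\lambda=\exp[-ik-\delta E_\delta(\eta)]$. By (22), $E_\delta$ is bounded for bounded $\eta$. Choose $w_0=-e^{-ik}$ and expand $F=\sum c_p\zeta^p$ with $c_0=1$. Equation (14) gives $|c_p|\le1$.

The term $\zeta^p$ corresponds to $e_p(x)=e^{-iw_0^*x}\mathrm L_p(2x\sin k)$, where $\mathrm L_p$ is a Laguerre polynomial. These functions are orthogonal with equal norms, and

$$
M_\varepsilon e_p=e^{-i(2p+1)k}e_p,\qquad2\sin k\;xe_p=(2p+1)e_p-(p+1)e_{p+1}-pe_{p-1}.
$$

Taylor expansion of (10), with the remainder bounded by (15), gives for each $p$

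$$
e^{-\delta E_\delta}c_p=e^{-2ipk}c_p-\delta\sum_{p'}(x^2-i\eta x)_{pp'}\,e^{-2ip'k}c_{p'}+O(\delta^2).
$$

Take a subsequence along which $f$, $\eta$ and $E_\delta$ converge, the last to $E$. In the limit, $c_p=0$ unless $e^{2ipk}=1$. The remaining, resonant, coefficients obey $\sum_{p'}(x^2-i\eta x)_{pp'}c_{p'}=Ec_p$.

For $k\ne\pi/2$, set $\eta=0$. The resonant indices differ by at least three, whereas $x^2$ changes $p$ by at most two. The diagonal elements $(6p^2+6p+2)/(4\sin^2k)$ are all different, so only $c_0$ survives. Then $\psi=e^{-x\sin k}$, and (B) gives the clean DOS $1/(2\pi\sin k)$.

For $k=\pi/2$, all even indices are resonant and remain coupled:

$$
(p+1)(p+2)c_{p+2}+p(p-1)c_{p-2}+\big[6p^2+6p+2-2i\eta(2p+1)\big]c_p=4Ec_p.\tag{25}
$$

The characteristic roots at large $p$ are $-3\pm2\sqrt2$. By Poincaré's theorem on recurrences, a bounded solution decays exponentially. The limiting $F$ is then bounded, so $\hat\nu$ has no atoms and (B) applies.

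We still have to identify $E$. Every sequence with $\delta\to0$ and bounded $\eta$ has a subsequence of the above kind. Hence $E_\delta'=-\lambda'/\lambda$ is locally bounded in ${\rm Im}\,\eta\ge0$. Any limit function $E(\eta)$ is therefore continuous there and analytic inside.

For $\eta=iy$ with $y\ge0$, Eq. (25) is a self-adjoint problem with simple discrete eigenvalues. Its matrix is a nonnegative one plus $y(p+\frac12)$, so its second eigenvalue is at least $5y/2$. But (22) gives $|E-y/2|\le2$. Thus $E$ is the lowest eigenvalue for $y>1$, and by continuity for all $y\ge0$.

This fixes $E(\eta)$ by analytic continuation, and (25) then fixes the $c_p$. All subsequences therefore have the same limit. Equation (23) now yields (5), with

$$
A(\eta)={\rm Re}\,\frac{\sum_p(2p+1)c_p^2}{\sum_pc_p^2}.\tag{26}
$$

At $\eta=0$ the $c_p$ are real, and (25) does not allow all those with $p>0$ to vanish. Hence $A(0)>1$. The number $\Lambda=4E(0)$ is the lowest root of

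$$
\Lambda=2-\cfrac{2^2}{38-\Lambda-\cfrac{12^2}{122-\Lambda-\cfrac{30^2}{254-\Lambda-\cdots}}}.
$$

A few levels of the fraction give $\Lambda\approx1.8853$, $c_2\approx-0.05734$, $c_4\approx0.00591$ and $c_6\approx-0.00072$. Then $A(0)\approx1.0134$, which proves (ii).

The anomaly arises because two backscattering events at $k=\pi/2$ transfer a reciprocal lattice vector. Kappus and Wegner [17] found this mechanism in a strictly one-dimensional chain. Here it operates in a three-dimensional system.

At the edge of the miniband, put $\delta=h^3$, $z=2+h^2a$, $\lambda=e^{-hE_h(a)}$ and $w=-1+h\omega$. As a function of $\omega$, $f$ still belongs to $\mathcal C$, and the Gaussian average has variance $2h$. The map $w\to-1/(w+z)$ becomes $\omega\to\omega+h(a-\omega^2)+O(h^2)$.

Equation (21) at $\omega=i$, together with (15), shows that $E_h$ is bounded for bounded $a$. Expanding $Tf=\lambda f$ to first order in $h$, we find that any subsequential limit obeys

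$$
f_*''+(a-\omega^2)f_*'+(E-\omega)f_*=0.\tag{27}
$$

Its solutions are entire, so $\nu$ has no atoms. Dividing (27) by $f_*$ and letting $\omega\to i\infty$ gives $\omega f_*'/f_*\to-1$, so there is no atom at infinity either.

In the variable $X=hx$ the exponent in (24) is $-h(X^2-iaX)$, and the shift of $w$ absorbs the phase $e^{-i\varepsilon x/2}$. The proof of (B) therefore applies with $(\delta,x,\eta)$ replaced by $(h,X,a)$. It gives $E_h'\to-i\int X\psi^2/\int\psi^2$, where, by (27),

$$
-i(X\psi')'+(X^2-iaX)\psi=E\psi.\tag{28}
$$

This equation holds in the sense of distributions on the whole line, with $\psi=0$ for $X<0$. The solution that is logarithmic at the origin is excluded, because it would produce a delta function. So $E$ determines $\psi$ up to a factor.

At infinity the square-integrable solution behaves as $\exp[-\frac23e^{-i\pi/4}X^{3/2}(1+o(1))]$, and it decays throughout $0\le\arg X\le\pi/6$. Substituting $X=e^{i\pi/6}r$ turns (28) into

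$$
-(r\psi')'+(\alpha r+r^2)\psi=e^{-i\pi/3}E\,\psi,\qquad\alpha=e^{-2\pi i/3}a.
$$

With $r=|\varphi|^2$ this is the radial equation of the oscillator in (iii).

For $\alpha>0$ its excited levels are at least $3\sqrt\alpha$, whereas (22) gives $|e^{-i\pi/3}E-\sqrt\alpha|\le8/(3\alpha)$. For large $\alpha$ this selects the ground state. The continuation argument used at the center then gives $E(a)=e^{i\pi/3}\mathcal E(e^{-2\pi i/3}a)$ and $E_h'\to E'$, locally uniformly in ${\rm Im}\,a\ge0$. Since $\lambda'/\lambda=-E_h'/h$, this proves (iii). In particular, with $t$ restored,

$$
\rho(2t)\simeq\frac{\sqrt3}{2\pi}\,\mathcal E'(0)\Big(\frac4{\Gamma^2t}\Big)^{1/3},\tag{29}
$$

where $\mathcal E'(0)>0$ is the mean of $|\varphi|^2$ in the ground state of the purely quartic oscillator.

It remains to treat the tails. Fix $\Gamma$, let $z=\varepsilon\to\infty$, and normalize $\Omega(0)=1$. This is possible because $\lambda\Omega(0)=f(0)\ne0$. Equations (21) and (15) at $w=i$ give $|\lambda|\ge e^{-s}/\sqrt{\varepsilon^2+4}$.

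Since $|J_0(2\sqrt{xy})|\le I_0(2\sqrt{|xy|})\le e^{|x|+|y|}$, Eq. (11) shows that $\Omega$ is entire and is $O(e^{|x|})$. We may thus rotate the contour in (11) to $\arg y=\pi/6$, where $|q|\le e^{-\varepsilon|y|/2}$. Let $Q$ be the supremum of $e^{-|y|}|\Omega(y)|$ on this ray, and put $b=\varepsilon/2-1$. Then

$$
|\Omega(x)-1|\le\frac{Q}{b|\lambda|}\big(e^{|x|/b}-1\big).\tag{30}
$$

As $b|\lambda|$ is bounded below, (30) implies $Q\le1+O(Q/b)$, so $Q\le2$ for large $\varepsilon$. Rescaling $y$ by $1/\varepsilon$ in (11) and using dominated convergence, we find

$$
\varepsilon\lambda\to1,\qquad\Omega(\varepsilon X)\to e^{-iX},\tag{31}
$$

locally uniformly in complex $X$. In particular, $\pi N=-\arg\lambda$.

This exponentially small phase follows from an exact identity. Put $\Omega^\sharp(x)=[\Omega(-x^*)]^*$ and $D=\int_0^\infty q\,\Omega\,\Omega^\sharp dx$. Write (11) at $-x$, multiply by $u^*(x)$ and integrate over $x>0$. The result is

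$$
\lambda D^*=-i\sum_{p\ge0}\frac1{(p!)^2}\Big|\int_0^\infty x^pu\,dx\Big|^2.
$$

Hence $\arg\lambda=\arg(-iD)$, and $\sin\pi N={\rm Re}\,D/|D|$.

On the rotated contour, (30) gives $\varepsilon|D|\to1$. The integrand of $D$ at $-x$ is the conjugate of that at $x$, so $2\,{\rm Re}\,D$ is its integral over the whole real line. Shifting this line to $x=i\varepsilon/2\delta+y$ gives

$$
2\,{\rm Re}\,D=e^{-\varepsilon^2/4\delta}\int_{-\infty}^\infty e^{-\delta y^2}\,(\Omega\Omega^\sharp)\Big(\frac{i\varepsilon}{2\delta}+y\Big)\,dy.
$$

By (31), each of $\Omega$ and $\Omega^\sharp$ tends to $e^{1/2\delta}$ here, and (30) provides an integrable bound. The integral therefore tends to $\sqrt{\pi/\delta}\,e^{1/\delta}$, which proves (iv).

We can now assess the approximation (4).

- At the center it gives the clean DOS as $\Gamma\to0$, and so misses the factor $A(0)$.
- At the edge it averages an inverse square root over a range $\Gamma$. This gives a DOS of order at most $(\Gamma t)^{-1/2}$, which is smaller than (29) by a factor of order $(\Gamma/t)^{1/6}$.
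- In the tails it gives $\ln N=-(\varepsilon-2t)^2/\Gamma^2+O(\ln\varepsilon)$, which overestimates (7) exponentially.

The first discrepancy is small, the second grows slowly, and the third concerns few states. They are thus compatible with the numerical agreement reported in Ref. [7].

We have no closed formula for $\Gamma\sim t$. There, by (i), the ratios $Z_{n+1}/Z_n$ converge to $\lambda$ exponentially fast, together with their energy derivatives. The results also bear on transport in layered quantum Hall systems, which are expected to have a metallic band bounded by mobility edges [18]. Statement (i) shows that, wherever these edges lie, the DOS of the present model has no singularity at them.
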